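\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OD}{\mathcal{O}_D}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title[Orbifold points via Euclidean triangles]{Orbifold points on genus three Prym-Teichm\"uller curves via Euclidean triangles}
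\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Torres-Teigell and Zachhuber that counts the orbifold points of each order on the Prym-Teichm\"uller curves $W_D(4)$. The Delaunay decomposition shows that the flat surface at an orbifold point is built from one Euclidean triangle and regular polygons erected on its sides. Real multiplication then amounts to the integrality of a $2\times2$ matrix, which can be read off from the area of the surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A holomorphic $1$-form $\omega\neq0$ makes a curve $X$ of genus $g$ into a \emph{flat surface}, and $\SL_2(\R)$ acts on flat surfaces through their charts. An orbit whose image in $\M_g$ is an algebraic curve defines a \emph{Teichm\"uller curve}. For each discriminant $D$, McMullen \cite{McM06} used real multiplication on Prym varieties to construct a finite union $W_D=W_D(4)$ of such curves in genus three.

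The topology of the analogous curves in genus two is known by work of McMullen \cite{McM05}, Bainbridge \cite{Bai07} and Mukamel \cite{Muk14}. For $W_D$, M\"oller \cite{Mol14} found the Euler characteristic, Lanneau and Nguyen \cite{LN14} the components and cusps, and Torres-Teigell and Zachhuber \cite{TZ18} the orbifold points. This paper gives a short proof of the last result.

Let $D\equiv0,1\bmod 4$ be positive and let $f_0$ be its conductor, so that $D/k^2$ is a discriminant exactly when $k\mid f_0$. Put
\begin{align*}
\Hcal_2(D)\coloneqq\{(a,b,c)\in\Z^3:{}&\ a^2+b^2+c^2=D,\ \ \gcd(a,b,c)=2\},\\[1mm]
\Hcal_3(D)\coloneqq\{(a,b,c)\in\Z^3:{}&\ 2a^2-3b^2-c^2=2D,\ \ \gcd(a,b,c,f_0)=1,\\
&\ {-3}\sqrt D<a<-\sqrt D,\ \ c<b\le0,\\
&\ 4a-3b-3c<0\ \text{ or }\ (4a-3b-3c=0\text{ and }c<3b)\},
\end{align*}
and write $e_n(D)$ for the number of orbifold points of order $n$ on $W_D$.

\begin{theorem}[Torres-Teigell--Zachhuber]\label{thm:main}
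If $D>12$, every orbifold point of $W_D$ has order $2$ or $3$, and
\[e_2(D)=\abs{\Hcal_2(D)}/24,\qquad e_3(D)=\abs{\Hcal_3(D)}.\]
In particular, $e_2(D)=0$ for odd $D$. There are exactly two orbifold points on $W_8$, of orders $3$ and $4$, and exactly one on $W_{12}$, of order $6$.
\end{theorem}

In \cite{TZ18} the discriminant is not a square; Jeffreys and Matheus \cite{JM26} have adapted that argument to squares. The proof below covers both cases at once.

\begin{rem}\label{rem:gcd}
Our definition of $\Hcal_2(D)$ corrects a slip in \cite{TZ18}, where the primitivity condition is printed as $\gcd(a,b,c,f_0)=1$. For even $D$, any solution of $a^2+b^2+c^2=D$ has $\gcd(a,b,c)=2k$ with $k\mid f_0$. So the two conditions agree if $f_0$ is odd, and neither can hold if $16\mid D$. In the remaining case $D\equiv4\bmod16$, the printed condition is never satisfied, although $W_{20}$ has a point of order $2$ by \cite[\S6, Example~1]{TZ18}. The values tabulated in \cite[\S6]{TZ18} for these $D$ are those of Theorem~\ref{thm:main}. The set $\Hcal_3(D)$ is unchanged.
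\end{rem}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:rotations} and Theorems~\ref{thm:even} and~\ref{thm:three}. An orbifold point carries a rotation of order $m=4$ or $6$ (Section~\ref{sec:rotations}). We show in Section~\ref{sec:triangles} that the surface then consists of $m$ copies of a triangle $T$ and some regular polygons, and that $T$ is essentially unique once its angles obey the Delaunay inequalities. In Section~\ref{sec:rm} we express real multiplication in terms of the sides of $T$, and in Section~\ref{sec:count} we count. The equation defining $\Hcal_2(D)$ turns out to be Heron's formula for $T$, and the inequalities defining $\Hcal_3(D)$ are the Delaunay inequalities.

Let us compare this with earlier work. The proof in \cite{TZ18} starts from two families of cyclic covers. It computes their intersection matrices, period matrices and endomorphism rings, identifies one family with a Shimura curve, and locates a fundamental domain by means of stable reduction. For the other family it uses a result of \cite{Mol14} to recover a curve from an eigenform. The sequel \cite{TZ19} on genus four also works with algebraic families. None of these steps is needed here. Apart from McMullen's construction and textbook facts on curves, we quote only the basic properties of Delaunay decompositions.

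Several ideas are borrowed. The passage to the elliptic quotient in Section~\ref{sec:rotations} is from \cite{TZ18}, and our coordinates for $m=6$ are normalised to match theirs. The criterion for real multiplication in Lemma~\ref{lem:rm} is a form of the one used in \cite{McM06} and \cite{LN14}. Delaunay decompositions of flat surfaces go back to Masur and Smillie \cite{MS91} and to Thurston \cite{Thu98}, from whom we also take the use of area as a Hermitian form in the edge vectors. Polygonal models of surfaces with a rotation appear in genus two in \cite[\S6.3]{HL06} and \cite{Muk14}. Models for the two families in genus three are drawn in \cite[\S7]{TZ18}, but play no part in the count there. Our contribution is a canonical model, from which the whole count follows.

\section{Orbifold points and rotations}\label{sec:rotations}

By a \emph{Prym form} we mean a flat surface $(X,\omega)$ of genus three such that $\omega$ has a single zero $P$ and $\rho^*\omega=-\omega$ for an involution $\rho$ with $X/\rho$ of genus one. Let $G$ be the group of automorphisms of $X$ that preserve the line $\C\omega$. This section establishes the following facts about $G$.

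\begin{prop}\label{prop:rotations}
Let $(X,\omega)$ be a Prym form.
\begin{enumerate}
\item The group $G$ is cyclic of order $2n$ with $n\in\{1,2,3,4,6\}$, and it acts faithfully on $\C\omega$. If $(X,\omega)$ lies on $W_D$, its orbifold order is $n$.
\item Suppose that $m\in\{4,6\}$ divides $\abs G$. Put $\zeta=e^{2\pi\ii/m}$ and let $\sigma\in G$ be the element with $\sigma^*\omega=\zeta\omega$. Then the points of $X\setminus\{P\}$ with non-trivial stabiliser in $\langle\sigma\rangle$ form three orbits, with stabilisers of orders
\[(m_1,m_2,m_3)=\begin{cases}(4,4,4)&\text{if }m=4,\\(3,3,2)&\text{if }m=6.\end{cases}\]
\end{enumerate}
\end{prop}

We call the points in (2) \emph{special}. The proof follows a brief review of the definitions.

\subsection*{Prym-Teichm\"uller curves}
A superscript minus denotes the part on which $\rho$ acts by $-1$. Set $L=H_1(X,\Z)^-$. The \emph{Prym variety} is the abelian surface $(\Omega(X)^-)^\vee/L$, polarised by the intersection form. Write the quadratic order of discriminant $D$ as $\OD=\Z\oplus\Z\frac{D+\delta}{2}$, where $\delta^2=D$. \emph{Real multiplication} by $\OD$ is an embedding of $\OD$ as a ring of self-adjoint endomorphisms. It is \emph{proper} if it extends to no larger order, that is, to no $\mathcal O_{D/k^2}$ with $1<k\mid f_0$.

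Two Prym forms are \emph{equivalent} if some isomorphism of the curves takes one form to a multiple of the other. The points of $W_D$ are the equivalence classes of Prym forms for which $\omega$ is an eigenform of a proper real multiplication by $\OD$. By \cite{McM06}, the component through $(X,\omega)$ is a Teichm\"uller curve. It is the quotient of $\HH$ by the group $\SL(X,\omega)$ of derivatives of orientation-preserving affine automorphisms. The \emph{orbifold order} of the point $(X,\omega)$ is the order of its stabiliser $(\SL(X,\omega)\cap\SO(2))/{\pm1}$.

\begin{proof}[Proof of Proposition~\ref{prop:rotations}]
(1) The finite group $G$ fixes $P$, so it acts faithfully on the tangent line at $P$ and is cyclic. The quotient $G/\langle\rho\rangle$ acts faithfully on the genus one curve $E=X/\rho$ with a fixed point. Hence its order $n$ is $1,2,3,4$ or $6$. An element acting by $\varepsilon$ on the tangent line multiplies $\omega$ by $\varepsilon^5$. Since $5\nmid2n$, the action on $\C\omega$ is faithful. Finally, the affine automorphisms with derivative in $\SO(2)$ are exactly the elements of $G$, so $\SL(X,\omega)\cap\SO(2)\cong G$.

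(2) The involution $\rho=\sigma^{m/2}$ has four fixed points, one of which is $P$. The automorphism $\bar\sigma$ induced on $E$ has order $m/2$ and fixes the image of $P$.

If $m=4$, then $\bar\sigma$ has four fixed points. A point $x$ above one of them satisfies $\sigma x\in\{x,\sigma^2x\}$, and hence $\sigma x=x$. So $\sigma$ fixes all four fixed points of $\rho$.

If $m=6$, then $\bar\sigma$ has only three fixed points. So $\sigma$ must permute the three fixed points of $\rho$ other than $P$ cyclically, which gives the orbit with $m_3=2$. The points of $X\setminus\{P\}$ fixed by $\sigma^2$ are those above the other two fixed points of $\bar\sigma$. They form two orbits of length two.
\end{proof}

\section{Triangles}\label{sec:triangles}

From now on we fix $m\in\{4,6\}$ and keep the notation $\zeta$, $\sigma$, $m_j$. In this section we classify the Prym forms with $m\mid\abs G$.

A \emph{triangle} $T$ is a non-degenerate triangle in $\C$ with side vectors $z_1,z_2,z_3$ in counter-clockwise order, so that $z_1+z_2+z_3=0$. The $j$th side has \emph{weight} $m_j$, and $\theta_j$ is the angle opposite to it. \emph{Similarities} of triangles are required to preserve orientation and weights. The \emph{mirror image} $T^*$ is obtained by reflecting $T$ and exchanging the labels $1$ and $2$. We call $T$ \emph{admissible} if
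\begin{equation}\label{eq:admissible}
\theta_j\le\pi-\frac{\pi}{m_j}\qquad(j=1,2,3),
\end{equation}
and \emph{critical} if, in addition, equality holds for some $j$. Since the angles add up to $\pi$, there is at most one such $j$.

\begin{prop}\label{prop:triangles}
Every triangle $T$ defines a Prym form $X(T)$ with $m\mid\abs G$, and the following hold.
\begin{enumerate}
\item Every Prym form with $m\mid\abs G$ is equivalent to $X(T)$ for an admissible $T$.
\item Let $T$ and $T'$ be admissible. Then $X(T)$ and $X(T')$ are equivalent if and only if $T'$ is similar to $T$, or $T$ is critical and $T'$ is similar to $T^*$.
\item For admissible $T$ one has $\abs G=m$, with three exceptions:
\[\begin{array}{c|c|c}
m&\text{angles of }T&\abs G\\\hline
4&(\pi/3,\pi/3,\pi/3)&12\\
4&(\pi/8,\pi/8,3\pi/4)&8\\
6&(\pi/4,\pi/4,\pi/2),\text{ with }\theta_3=\pi/2&12
\end{array}\]
\end{enumerate}
\end{prop}

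\subsection*{The surface \texorpdfstring{$X(T)$}{X(T)}}
Erect a regular $m_j$-gon $R_j$ on the outside of the $j$th side of $T$, as in Figure~\ref{fig:tiles}. A regular $2$-gon is a segment, regarded as a cell with two sides and zero area. Take the triangles $\zeta^kT$ for $k$ modulo $m$ and the polygons $\zeta^kR_j$ for $k$ modulo $m/m_j$. This makes sense because $\zeta^{m/m_j}R_j$ is a translate of $R_j$. Glue the $j$th side of $\zeta^kT$ by translation to the corresponding side of $\zeta^kR_j$. Every side is used once, and we obtain a flat surface $X(T)$ with $\omega=\mathrm dz$. Multiplication by $\zeta$ defines an automorphism $\sigma$ of order $m$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[fill=black!12] (0,0)--(1.6,0)--(0.5,1)--cycle;
\draw (0,0)--(0,-1.6)--(1.6,-1.6)--(1.6,0);
\draw (1.6,0)--(2.6,1.1)--(1.5,2.1)--(0.5,1);
\draw (0.5,1)--(-0.5,1.5)--(-1,0.5)--(0,0);
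\node at (0.68,0.35) {$T$};
\draw (1.55,1.05) circle (1.5pt) node[above] {$R_1$};
\draw (-0.25,0.75) circle (1.5pt) node[above] {$R_2$};
\draw (0.8,-0.8) circle (1.5pt) node[below] {$R_3$};
\begin{scope}[shift={(5.8,-0.5)}]
\draw[fill=black!12] (0,0)--(2,0)--(0.7,1.6)--cycle;
\draw (2,0)--(2.736,1.926)--(0.7,1.6)--(-1.036,1.406)--(0,0);
\draw[very thick] (0,0)--(2,0);
\node at (0.9,0.58) {$T$};
\draw (1.812,1.175) circle (1.5pt) node[above] {$R_1$};
\draw (-0.112,1.002) circle (1.5pt) node[below] {$R_2$};
\draw[fill=white] (1,0) circle (1.5pt) node[below] {$R_3$};
\end{scope}
\end{tikzpicture}
\caption{The pieces of $X(T)$ for $m=4$ (left) and $m=6$ (right). The circles mark special points.}\label{fig:tiles}
\end{figure}

Let us check that $X(T)$ is a Prym form. For both values of $m$, the angles of all the pieces add up to
\begin{equation}\label{eq:angles}
m\pi+\sum_{j=1}^3\frac{m}{m_j}(m_j-2)\pi=10\pi.
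\end{equation}
The ends of each side of $T$ are adjacent corners of some $R_j$, so they are related by a power of $\sigma$. The vertices of $X(T)$ therefore form one orbit. Their number divides $m$, and by \eqref{eq:angles} it divides $5$, as their common cone angle is a multiple of $2\pi$. So there is a single vertex $P$, of angle $10\pi$, and $X(T)$ is connected of genus three. The involution $\rho=\sigma^{m/2}$ fixes exactly $P$ and the centres of the three regular polygons with an even number of sides. Hence $X(T)/\rho$ has genus one.

\subsection*{Delaunay decompositions}
We use the following standard result \cite[Proposition~4, Lemma~9 and Proposition~10]{BS07}. A flat surface with a single zero $P$ has a canonical \emph{Delaunay decomposition}, which depends only on the metric up to scale. Its only vertex is $P$, and its faces are convex polygons inscribed in circles. A geodesic triangulation with vertex $P$ refines it if and only if, at each edge, the two opposite angles add up to at most $\pi$. In that case the faces are recovered by erasing the edges where the sum equals $\pi$, that is, where the two circumcircles agree.

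Triangulate $X(T)$ by drawing a diagonal in each square. At these diagonals the angle sum is $\pi$. At the $j$th side of $T$ it is $\theta_j+\pi/m_j$ if $m_j\ge3$, and $2\theta_j$ if $m_j=2$. Thus
\begin{equation}\label{eq:refine}
\text{the pieces of $X(T)$ refine the Delaunay decomposition}\iff\text{$T$ is admissible.}
\end{equation}

Now let $(X,\omega)$ be any Prym form with $m\mid\abs G$. A special point $Q$ in the $j$th orbit lies in the interior of a Delaunay face or edge, and its stabiliser rotates this cell about $Q$. The orbit of a corner of the cell spans a regular $m_j$-gon centred at $Q$. A \emph{tiling} is a $\sigma$-invariant choice of one such polygon for every special point. Tilings exist: choose the polygon for one point of each orbit and apply the powers of $\sigma$. A cell contains at most one special point, namely its centre of mass, so the chosen polygons do not overlap.

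\begin{lemma}\label{lem:tilings}
Every tiling identifies $(X,\omega)$ with $X(T)$ for an admissible triangle $T$, determined by the tiling up to similarity. Conversely, if $T$ is admissible, the regular polygons of $X(T)$ form a tiling. It is the only tiling unless $T$ is critical. In that case there is exactly one other, and its triangle is $T^*$.
\end{lemma}

\begin{proof}
Cut the polygons of a tiling out of the Delaunay cells. What remains is a collection of convex polygons with no special point in their interiors. The group $\langle\sigma\rangle$ permutes them freely, since an element preserving one of them fixes its centre of mass. The cone angle at $P$ is $10\pi$, so by \eqref{eq:angles} their angles add up to $m\pi$. They are therefore the $m$ images of a single triangle $T$.

For each $j$, the sides of the regular polygons in the $j$th orbit are permuted transitively by $\langle\sigma\rangle$. Suppose that one of these sides were glued to a side of a regular polygon. Then all sides in the one or two orbits concerned would be glued among themselves. As $X\setminus\{P\}$ is connected, this would leave no room for $T$. So each of the three orbits of regular polygons is attached to one of the three sides of $T$. Since $m_1=m_2$, we may number the orbits counter-clockwise around $T$. By equivariance the gluing is that of $X(T)$, and $T$ is admissible by \eqref{eq:refine}.

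Conversely, let $T$ be admissible. If it is not critical, every $R_j$ is itself a Delaunay face or edge, and there is nothing to choose. If equality holds in \eqref{eq:admissible} for the index $j$, then $R_j$ and the $m_j$ adjacent triangles merge into one face, while the other two orbits of regular polygons remain Delaunay cells. This face is an inscribed $2m_j$-gon whose sides alternate between the two other sides of $T$. Its corners form exactly two regular $m_j$-gons. The triangles cut off by the second have the same sides and weights as $T$ in the opposite order, so they are copies of $T^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:triangles}]
Part (1) is contained in Lemma~\ref{lem:tilings}. An equivalence of Prym forms respects Delaunay decompositions. It also commutes with $\sigma$, which is characterised by $\sigma^*\omega=\zeta\omega$. So it takes tilings to tilings and induces similarities of their triangles. Conversely, a similarity $T\to T'$ extends uniquely to an equivalence $X(T)\to X(T')$. Together with Lemma~\ref{lem:tilings}, this proves (2).

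The same remarks show that $\abs G$ is $m$ times the number of self-similarities of $T$ times the number of tilings whose triangle is similar to $T$. The first number is $1$, unless $m=4$ and $T$ is equilateral, when it is $3$. The second is $1$, unless $T$ is critical and similar to $T^*$, when it is $2$. The latter means that the two sides enclosing the critical angle have equal lengths and equal weights. This proves (3).
\end{proof}

\section{Real multiplication}\label{sec:rm}

We next decide when $X(T)$ lies on $W_D$. Define a vector $u$ and a Hermitian matrix $H$ by
\begin{align*}
u&=\begin{pmatrix}z_1\\z_2\end{pmatrix},& H&=\begin{pmatrix}2&1-\ii\\1+\ii&2\end{pmatrix}&&\text{if }m=4,\\
u&=\begin{pmatrix}2z_1+2\zeta z_3\\\zeta^2z_3\end{pmatrix},& H&=\begin{pmatrix}1&0\\0&-2\end{pmatrix}&&\text{if }m=6.
\end{align*}
Writing $u^*$ for the conjugate transpose, set
\begin{equation}\label{eq:AD}
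S=\frac{2\,uu^*H}{u^*Hu}-I,\qquad A_D=\frac{DI+\sqrt D\,S}{2}.
\end{equation}

\begin{prop}\label{prop:rm}
The surface $X(T)$ lies on $W_D$ if and only if $A_D\in M_2(\Z[\zeta])$ and $A_{D/k^2}\notin M_2(\Z[\zeta])$ for all $1<k\mid f_0$.
\end{prop}

We begin with a criterion valid for any Prym form. Complete $\omega$ to a basis $\omega,\omega'$ of $\Omega(X)^-$ that is orthogonal for the Hermitian form $h(\eta,\eta')=\frac{\ii}{2}\int\eta\wedge\overline{\eta'}$. Let $\Scal$ be the operator on $H^1(X,\C)^-$ that is $+1$ on $\omega,\overline\omega$ and $-1$ on $\omega',\overline{\omega'}$. It is real, so it also acts on the dual space $L\otimes\R$. Put $\Acal_D=(D+\sqrt D\,\Scal)/2$.

\begin{lemma}\label{lem:rm}
The form $\omega$ is an eigenform of a real multiplication by $\OD$ if and only if $\Acal_D$ preserves $L$. This real multiplication is proper if and only if no $\Acal_{D/k^2}$ with $1<k\mid f_0$ preserves $L$.
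\end{lemma}

\begin{proof}
Suppose that such a real multiplication is given. Since $\delta$ is self-adjoint and $\omega$ is an eigenvector, so is $\omega'$. The eigenvalues are $\pm\sqrt D$. They are distinct, for otherwise $\delta$ would act on $L$ as an integer. Hence $\delta=\pm\sqrt D\,\Scal$, and the image of $\OD$ is $\Z[\Acal_D]$. Conversely, $\Acal_D$ is self-adjoint, preserves $\Omega(X)^-$ and has $\omega$ as an eigenvector. If it preserves $L$, it is an endomorphism of the Prym variety and generates a copy of $\OD$. The second claim follows by applying this to $D/k^2$.
\end{proof}

\subsection*{Homology and area}
The surfaces $X(T)$ all have the same cell structure, which we use to identify their homology groups.

\begin{lemma}\label{lem:periods}
With $\zeta$ acting as $\sigma$, the lattice $L$ is a free $\Z[\zeta]$-module of rank two. It has a basis $\gamma_1,\gamma_2$ on which the period vector of $X(T)$ is $(1+\ii)u$ if $m=4$, and $u$ if $m=6$. The area of $X(T)$ is a fixed positive multiple of $u^*Hu$.
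\end{lemma}

\begin{proof}
There is only one vertex. So $H_1(X,\Z)$ is the $\Z[\sigma]$-module generated by the sides $s_1,s_2,s_3$ of $T$, subject to the relations given by the faces:
\[s_1+s_2+s_3=0,\qquad \sum_{k=0}^{m_j-1}\sigma^{km/m_j}s_j=0\quad(j=1,2,3).\]
We eliminate one generator using the first relation, and write $\Delta$ for the area of $T$.

If $m=4$, then $H_1(X,\Z)$ is free on $s_1,s_2$ over $\Z[\sigma]/\bigl((1+\sigma)(1+\sigma^2)\bigr)$. Hence $L=\ker(1+\sigma^2)$ has the $\Z[\ii]$-basis $(1+\sigma)s_1$, $(1+\sigma)s_2$, with periods $(1+\ii)u$. Since $2\Delta=\Im(\bar z_1z_2)$, the area is
\begin{equation}\label{eq:area4}
\abs{z_1}^2+\abs{z_2}^2+\abs{z_3}^2+4\Delta=u^*Hu.
\end{equation}

If $m=6$, put $\Phi_\pm=1\pm\sigma+\sigma^2$. The relations say that $\Phi_+\Phi_-$ kills $s_1$ and $s_3$, and that $(1+\sigma)\Phi_-$ kills $s_3$. As $\Phi_+-\sigma(1+\sigma)=1$, we get
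\[H_1(X,\Z)=\Z[\sigma]/(\Phi_+\Phi_-)\,s_1\ \oplus\ \Z[\sigma]/(\Phi_-)\,s_3.\]
Hence $L=\ker\bigl((1+\sigma)\Phi_-\bigr)$ has the $\Z[\zeta]$-basis $\Phi_+s_1$, $s_3$, with periods $2\zeta z_1$, $z_3$. A triangular change of basis with units on the diagonal turns these into $u$. To compute the area, rotate and scale $T$ so that its vertices are $-1$, $1$ and $w\in\HH$, with
\begin{equation}\label{eq:w}
(z_1,z_2,z_3)=(w-1,\,-w-1,\,2),\qquad u=2\begin{pmatrix}w+\ii\sqrt3\\\zeta^2\end{pmatrix}.
\end{equation}
Then $\Delta=\Im w$, and the area is
\[6\Delta+\tfrac{\sqrt3}{2}\bigl(\abs{z_1}^2+\abs{z_2}^2\bigr)=\sqrt3\,\bigl(\abs{w+\ii\sqrt3}^2-2\bigr)=\tfrac{\sqrt3}{4}\,u^*Hu.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rm}]
Let $V\subset H^1(X,\C)^-$ be the $\zeta$-eigenspace of $\sigma^*$. It is the space of $\Z[\zeta]$-linear maps $L\to\C$, so the values on $\gamma_1,\gamma_2$ are coordinates on $V$. As $T$ varies, the classes of the forms $\omega$ fill an open subset of $V$, on which $h(\omega,\omega)$ is the area. By Lemma~\ref{lem:periods}, the matrix of $h$ on $V$ is therefore a positive multiple of $H$.

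Now fix $T$. Every $\eta\in V$ satisfies $\int\eta\wedge\omega=0$, because $\sigma^*$ preserves this integral and also multiplies it by $\zeta^2\neq1$. If moreover $h(\eta,\omega)=0$, then $\eta$ lies in the span of $\omega'$ and $\overline{\omega'}$, so $\Scal\eta=-\eta$. Thus $\Scal$ preserves $V$, acting as $+1$ on $\C\omega$ and as $-1$ on its $h$-orthogonal complement. Its matrix on $V$ is $S$, and that of $\Acal_D$ is $A_D$.

Since $\sigma^*$ preserves the lines $\C\omega$ and $\C\omega'$, the operator $\Acal_D$ commutes with $\sigma$. It is therefore linear for the complex structure defined by $\sigma$ on $L\otimes\R=\C\gamma_1\oplus\C\gamma_2$, and its matrix there is the transpose of $A_D$. So $\Acal_D$ preserves $L$ exactly when $A_D\in M_2(\Z[\zeta])$. Now apply Lemma~\ref{lem:rm}.
\end{proof}

\section{Counting the orbifold points}\label{sec:count}

By Proposition~\ref{prop:rotations}, an orbifold point has even order if $4\mid\abs G$, and otherwise it has order $3$ and $\abs G=6$. It remains to write out Propositions~\ref{prop:triangles} and~\ref{prop:rm} in these two cases.

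\subsection{Points of order 2, 4 and 6}

\begin{theorem}\label{thm:even}
The only orbifold point of even order on $W_8$ has order $4$, and the only one on $W_{12}$ has order $6$. For $D>12$, all orbifold points of even order have order $2$, and there are $\abs{\Hcal_2(D)}/24$ of them.
\end{theorem}

Let $m=4$ and scale $T$ so that the area \eqref{eq:area4} equals $1$. Define $x\in\R^3$ by $x_j=1-2\abs{z_j}^2$, so that
\begin{equation}\label{eq:x}
\abs{z_j}^2=\frac{1-x_j}{2},\qquad 4\Delta=\frac{x_1+x_2+x_3-1}{2}.
\end{equation}
Let $\Gamma$ be the rotation group of the cube, which consists of the $24$ signed permutation matrices of determinant one.

\begin{lemma}\label{lem:sphere}
The map $T\mapsto x$ on admissible triangles induces a bijection from the classes of Prym forms with $4\mid\abs G$ to the $\Gamma$-orbits of unit vectors off the coordinate axes. The orbit of $(1,1,0)/\sqrt2$ has $\abs G=8$ and that of $(1,1,1)/\sqrt3$ has $\abs G=12$. All other orbits have $\abs G=4$ and consist of $24$ points.
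\end{lemma}

\begin{proof}
Under the substitution \eqref{eq:x}, Heron's formula
\[16\Delta^2=\Bigl(\sum\abs{z_j}^2\Bigr)^2-2\sum\abs{z_j}^4\]
becomes $x_1^2+x_2^2+x_3^2=1$. By \eqref{eq:area4} and the law of cosines,
\[x_1=\abs{z_2}^2+\abs{z_3}^2-\abs{z_1}^2+4\Delta=2\abs{z_2}\abs{z_3}(\cos\theta_1+\sin\theta_1),\]
and likewise for $x_2$ and $x_3$. So $T$ is admissible if and only if all $x_j\ge0$, and it is then critical if and only if some $x_j=0$. Conversely, let $x$ be a unit vector with all $x_j\in[0,1)$. The right-hand sides in \eqref{eq:x} are positive and satisfy Heron's formula, so they come from a triangle, which is unique up to rotation and translation.

Similarities permute the $x_j$ cyclically, and $T\mapsto T^*$ transposes two of them. By Proposition~\ref{prop:triangles}(2), two points of the closed positive octant give equivalent forms exactly when they differ by a cyclic permutation, or have a zero coordinate and differ by any permutation. This is also the condition for them to lie in the same $\Gamma$-orbit, and every orbit meets the octant. This proves the bijection. The values of $\abs G$ are given by Proposition~\ref{prop:triangles}(3). Finally, $\Gamma$ acts freely away from its rotation axes, which are the images of the lines through $(1,0,0)$, $(1,1,0)$ and $(1,1,1)$.
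\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
By \eqref{eq:x} we have
\[2\bar z_1z_2=\abs{z_3}^2-\abs{z_1}^2-\abs{z_2}^2+4\ii\Delta=\tfrac{1+\ii}{2}\,(x_1+x_2-1+\ii x_3).\]
Put $(a,b,c)=\sqrt D\,x\in\R^3$. Multiplying out \eqref{eq:AD} with $u^*Hu=1$ gives
\[A_D=\frac12\begin{pmatrix}D-a+b-\ii c&(1-\ii)(b-\ii c)\\(1+\ii)(a+\ii c)&D+a-b+\ii c\end{pmatrix}.\]
If the entries lie in $\Z[\ii]$, the diagonal shows that $c\in2\Z$, and the other two entries then show that $a,b\in2\Z$. Conversely, if $a,b,c\in2\Z$, then $D=a^2+b^2+c^2$ is even and all entries lie in $\Z[\ii]$.

Replacing $D$ by $D/k^2$ divides $(a,b,c)$ by $k$. If the result still lies in $(2\Z)^3$, then $D/k^2$ is automatically a discriminant. By Proposition~\ref{prop:rm}, therefore, $X(T)$ lies on $W_D$ if and only if $\sqrt D\,x\in\Hcal_2(D)$.

The set $\Hcal_2(D)$ is $\Gamma$-invariant. It can meet a rotation axis only in the orbits of $(2,0,0)$, $(2,2,0)$ and $(2,2,2)$, and these orbits are the whole of $\Hcal_2(4)$, $\Hcal_2(8)$ and $\Hcal_2(12)$, respectively. The theorem now follows from Lemma~\ref{lem:sphere}.
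\end{proof}

\subsection{Points of order 3}

\begin{theorem}\label{thm:three}
For every $D$ one has $e_3(D)=\abs{\Hcal_3(D)}$. In particular, $e_3(8)=1$ and $e_3(12)=0$.
\end{theorem}

Let $m=6$. By \eqref{eq:w}, similarity classes of triangles correspond to points $w\in\HH$, and $T\mapsto T^*$ is the map $w\mapsto-\bar w$. Put
\begin{equation}\label{eq:abc}
f=\frac{u_2}{u_1}=\frac{\zeta^2}{w+\ii\sqrt3},\qquad a=-\sqrt D\,\frac{1+2\abs f^2}{1-2\abs f^2},\qquad c+\ii\sqrt3\,b=\frac{-4\sqrt D\,f}{1-2\abs f^2},
\end{equation}
with $a,b,c$ real. Note that $\abs f^2<1/3$. The map $f\mapsto(a,b,c)$ is a bijection from the disc $\abs f^2<1/2$ to the sheet $a<0$ of the hyperboloid $2a^2-3b^2-c^2=2D$. Its inverse is $f=(c+\ii\sqrt3\,b)/(2a-2\sqrt D)$.

\begin{lemma}\label{lem:hyperboloid}
The formulas \eqref{eq:abc} give a bijection between the classes of Prym forms with $\abs G=6$ and the real points of the hyperboloid that satisfy the inequalities in the definition of $\Hcal_3(D)$.
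\end{lemma}

\begin{proof}
The conditions $\theta_1,\theta_2\le2\pi/3$ say that $w$ lies between the two rays from $-\ii\sqrt3$ through $\pm1$. This means $0\le\arg f\le\pi/3$, or equivalently $c\le b\le0$. The condition $\theta_3\le\pi/2$ says that $\abs w\ge1$, and
\[\abs w\ge1\iff 1+2\abs f^2\ge3\Re f+\sqrt3\Im f\iff4a-3b-3c\le0,\]
where the first step uses $wf=\zeta^2-\ii\sqrt3f$. If $w\in\HH$ and $\abs w\ge1$, then $\abs{w+\ii\sqrt3}>2$. Conversely, a point between the two rays with $\abs{w+\ii\sqrt3}>2$ lies in $\HH$. So we may replace the condition $w\in\HH$ by $0<\abs f<1/2$, that is, by $-3\sqrt D<a<-\sqrt D$. Admissible triangles up to similarity thus correspond to the points of the hyperboloid with
\[-3\sqrt D<a<-\sqrt D,\qquad c\le b\le0,\qquad4a-3b-3c\le0.\]

The critical triangles form the three disjoint sides $b=0$, $b=c$ and $4a-3b-3c=0$ of this region. Passing to the mirror image reflects $f$ in the ray $\arg f=\pi/6$, on which $c=3b$. This exchanges the first two sides, and also the halves $c<3b$ and $c>3b$ of the third. The midpoint of the third side is $w=\ii$, the exceptional triangle with $\abs G=12$. Remove the side $b=c$ and the part $c\ge3b$ of the third side. By Proposition~\ref{prop:triangles}, exactly one point remains for each class with $\abs G=6$.
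\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Since $u$ is proportional to $(1,f)$, formulas \eqref{eq:AD} and \eqref{eq:abc} give
\[A_D=\begin{pmatrix}(D-a)/2&-2\bar\beta\\\beta&(D+a)/2\end{pmatrix},\qquad\text{where }\beta=-\frac{c+\ii\sqrt3\,b}{4}.\]
The equation of the hyperboloid reads $a^2-D=8\abs\beta^2$.

If the entries of $A_D$ lie in $\Z[\zeta]$, then $a,b,c$ are integers. Conversely, let $a,b,c$ be integers. As $3b^2+c^2$ is even, $b\equiv c\bmod2$, so $2\beta\in\Z[\zeta]$. From $a^2-D=2\abs{2\beta}^2$ we get $a\equiv D\bmod2$. Then $4\mid a^2-D$, because $D\equiv0,1\bmod4$, and so $\abs{2\beta}^2$ is even. Since $2$ is prime in $\Z[\zeta]$, it follows that $\beta\in\Z[\zeta]$. Thus $A_D\in M_2(\Z[\zeta])$ if and only if $(a,b,c)\in\Z^3$.

Replacing $D$ by $D/k^2$ again divides $(a,b,c)$ by $k$. By Proposition~\ref{prop:rm}, the surface $X(T)$ lies on $W_D$ if and only if $(a,b,c)\in\Z^3$ and $\gcd(a,b,c,f_0)=1$. Lemma~\ref{lem:hyperboloid} now gives $e_3(D)=\abs{\Hcal_3(D)}$.

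For the last claim, take an element of $\Hcal_3(D)$ and write $\beta=p+q\zeta$ with $p,q\in\Z$, so that $b=-2q$ and $c=-4p-2q$. The inequalities give $p>0$, $q\ge0$ and $-a\ge3(p+q)$. Hence
\begin{equation}\label{eq:bound}
D=a^2-8(p^2+pq+q^2)\ge p^2+10pq+q^2.
\end{equation}
For $D\le12$ this leaves $(p,q)=(1,0),(2,0),(3,0),(1,1)$, for which $a^2-D=8,32,72,24$, respectively. For $D=8$ the only solution is $(a,b,c)=(-4,0,-4)$, and it lies in $\Hcal_3(8)$. For $D=12$ the only solution is $(-6,-2,-6)$. It is excluded, because $4a-3b-3c=0$ and $c=3b$.
\end{proof}

\section{Examples}\label{sec:examples}

\noindent\textbf{Example 1} ($W_8$). The point of order $4$ comes from the triangle with angles $(\pi/8,\pi/8,3\pi/4)$. Its Delaunay faces are a regular octagon and two squares. The point of order $3$ has $f=1/(2+\sqrt2)$, so $w=-1+\sqrt2\,e^{2\pi\ii/3}$. Its triangle has an angle $2\pi/3$ between sides of lengths $\abs{z_2}=\sqrt2$ and $\abs{z_3}=2$.

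\medskip
\noindent\textbf{Example 2} ($W_{12}$). The point of order $6$ is glued from four equilateral triangles and three squares. For $m=4$, the triangles are the copies of $T$. For $m=6$, they are the regular polygons, and $T$ is half a square.

\medskip
\noindent\textbf{Example 3} ($W_{17}$ and $W_{20}$). From \eqref{eq:bound} one finds $\Hcal_3(17)=\{(-5,0,-4),(-7,0,-8)\}$ and $\Hcal_3(20)=\emptyset$. The set $\Hcal_2(20)$ is the orbit of $(4,2,0)$. So $W_{17}$ has two orbifold points, both of order $3$, and $W_{20}$ has a single one, of order $2$ (cf.\ Remark~\ref{rem:gcd}). The squared side lengths of its triangle are in the ratio $(\sqrt5-2):(\sqrt5-1):\sqrt5$.

\end{document}
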